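\documentclass[10pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}

\title[Stability of all single-lobe waves]
{Stability of all single-lobe periodic waves \\ for the fractional KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{stability; uniqueness; periodic traveling waves; fractional dispersion}
\subjclass[2020]{35B35, 35Q53, 35B10, 35R11}

\begin{document}

\begin{abstract}
We prove that every single-lobe periodic traveling wave of the Korteweg-de Vries equation with dispersion of order $1/2\leq\alpha\leq2$ is orbitally stable to perturbations of the same period. No variational, spectral or smallness hypothesis is made on the wave. At fixed period and zero mean, such a wave is determined by its speed up to translation, it minimizes the energy under the natural constraints, and its momentum increases strictly with the speed. The threshold $1/2$ is sharp: for $1/3<\alpha<1/2$, all sufficiently fast single-lobe waves are linearly unstable.
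\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

We are concerned with periodic traveling waves of the Korteweg-de Vries (KdV) equation with fractional dispersion
\begin{equation}\label{E:KdV}
u_t-\Lambda^\alpha u_x+(u^2)_x=0.
\end{equation}
Here $u=u(x,t)$ is real, $\Lambda^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$, and $1/3<\alpha\leq2$. A nonconstant periodic wave is called \emph{single-lobe} if it is symmetric about a crest and falls monotonically from there to the trough half a period away.

For $\alpha=2$ and $\alpha=1$, which give the KdV and Benjamin-Ono equations, these waves are explicit and their stability is known; see \cite{ABS, AN} and, for multiple periods, \cite{CGP}. For other $\alpha$, waves of small amplitude can be treated perturbatively \cite{J}. On the line, the momentum of a solitary wave is a power of its speed, and the sign of the exponent explains why stability changes at $\alpha=1/2$; see \cite{BSS}. On a circle of fixed length this scaling argument is lost.

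Hur and Johnson \cite[Theorem 4.1]{HJ} established orbital stability for $1/3<\alpha\leq2$ under two hypotheses. The wave, which they take to be single-lobe, must locally minimize the energy at fixed momentum and mass. In addition, the Jacobian of the momentum and the mass with respect to the two Lagrange multipliers must not vanish. Hakkaev and Stefanov \cite{HS} constructed, for $\alpha>1/2$, a family of minimizers and proved their orbital stability, apart from an exceptional relation between the parameters, without differentiating along the family. They left uniqueness and continuous dependence on the parameters open.

Natali, Le and Pelinovsky \cite{NLP} constructed a $2\pi$-periodic single-lobe wave of mean zero for every speed $c>-1$. Assuming that the linearization is nondegenerate on functions of mean zero, they showed that the wave is spectrally stable if and only if the derivative of its momentum with respect to $c$ is nonnegative. They conjectured that the assumption always holds. They also found numerically that the derivative is positive for all $c$ when $\alpha\geq1/2$, and negative for large $c$ when $\alpha<1/2$. To our knowledge, these assertions have not been proved outside the integrable cases.

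\

We shall prove in Section~\ref{S:stability} that for $1/2\leq\alpha\leq2$ \emph{every} single-lobe wave is orbitally stable (Theorem~\ref{T:stability}). Both hypotheses of \cite{HJ} are thus removed in this range, which includes the critical order $\alpha=1/2$. In the same range, we prove the conjecture of \cite{NLP} in Section~\ref{S:positivity} (Corollary~\ref{C:nondeg}). In Section~\ref{S:unique} we show that the normalized single-lobe waves form one analytic curve of constrained minimizers, along which the momentum has positive derivative (Theorem~\ref{T:unique}). Section~\ref{S:instability} shows that the range of $\alpha$ is optimal (Theorem~\ref{T:instability}). We do not settle the conjecture of \cite{NLP} for $1/3<\alpha<1/2$.

The main step is to show that the second variation of the energy is positive on the even functions tangent to both constraints. No bound on the Morse index is available at the outset. We conjugate the linearization by the Hardy transform $\phi\mapsto x^{-1}\int_0^x\phi-\phi$. In the new variable, the least stable direction changes sign only once. We then test this direction against the generator of dilations. The failure of scale invariance on the circle produces a remainder, and the sign pattern forces that remainder to be nonnegative.

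The transform was suggested by linearizing the height function of Delgadino, Yan and Yao \cite{DYY}. That function was applied to fractional seminorms by Delgadino and Vaughan \cite{DV}, and Jiang, Zeng and Zhou \cite{JZZ} recently used it to prove uniqueness and nondegeneracy of positive solutions on the line. Combining an oscillation estimate with the dilation generator is the strategy of Frank and Lenzmann \cite{FL} for ground states on the line. For the quadratic nonlinearity, uniqueness among all positive solitary waves is due to Amick and Toland \cite{AT} when $\alpha=1$, and to Fall and Weth \cite{FW} in general; \cite{AT} also treats periodic waves. Our proofs do not rely on the results of these papers or of \cite{HJ}.

\section{Single-lobe waves}\label{S:waves}

Smooth $T$-periodic solutions of \eqref{E:KdV} conserve the energy, the momentum and the mass,
\[
H(u)=\int_0^T\Big(\frac12|\Lambda^{\alpha/2}u|^2-\frac13u^3\Big)dx,\quad
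P(u)=\int_0^T\frac12u^2\,dx,\quad M(u)=\int_0^Tu\,dx.
\]
The profile of a traveling wave $u(x-ct)$ satisfies
\begin{equation}\label{E:profile}
\Lambda^\alpha u-u^2+cu+a=0
\end{equation}
for some $a\in\mathbb{R}$. A \emph{single-lobe wave} is a smooth, nonconstant, $T$-periodic solution of \eqref{E:profile} which, after a translation, is even and nonincreasing on $[0,T/2]$.

Equation \eqref{E:KdV} is invariant under $u\mapsto\lambda^\alpha u(\lambda x,\lambda^{\alpha+1}t)$ and under $u\mapsto u(x-2mt,t)+m$. We may therefore assume that $T=2\pi$ and that the profile $\psi$ is even, nonincreasing on $[0,\pi]$ and of mean zero. We call such a $\psi$ a \emph{normalized wave}. It satisfies
\begin{equation}\label{E:psi}
\Lambda^\alpha\psi+c\psi=\psi^2-b,\qquad b=\frac1{2\pi}\int_{-\pi}^\pi\psi^2\,dx=\frac{P(\psi)}{\pi}.
\end{equation}

We write $\ip fg=\frac12\int_{-\pi}^\pi fg\,dx$. Even functions are identified with their restrictions to $(0,\pi)$, so that for them $\ip\cdot\cdot$ is the inner product of $L^2(0,\pi)$. The projection onto functions of mean zero is denoted by $\Pi$. Given a normalized wave, let
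\[
p=-\psi',\qquad d=-\psi(\pi)>0,\qquad V=c-2\psi,\qquad L=\Lambda^\alpha+V,
\]
and let $\cL(\cdot,\cdot)$ be the bilinear form of $L$ on $H^{\alpha/2}_{per}$. By \eqref{E:psi},
\begin{equation}\label{E:ident}
L1=c-2\psi,\qquad L\psi=-\psi^2-b,\qquad L\psi'=0,\qquad L\psi''=2p^2.
\end{equation}
The even directions tangent to the constraints form the space
\[
Z=\{v\in H^{\alpha/2}_{per}: v\text{ is even and }\ip v1=\ip v\psi=0\}.
\]

\begin{lemma}[Odd sector]\label{L:odd}
There is $\kappa>0$ such that $p\geq\kappa\sin x$ on $[0,\pi]$. On odd functions, $L$ is nonnegative and its kernel is spanned by $\psi'$.
\end{lemma}

\begin{proof}
Fix $k>\max|V|$. For $\alpha<2$, Kato's formula \cite{K} reads
\[
\frac1{\lambda^{\alpha/2}+k}=\frac{\sin(\pi\alpha/2)}\pi\int_0^\infty
\frac{t^{\alpha/2}}{|k+t^{\alpha/2}e^{i\pi\alpha/2}|^2}\,\frac{dt}{\lambda+t}.
\]
So on odd functions $(\Lambda^\alpha+k)^{-1}$ is a positive superposition of the Dirichlet Green operators $(t-\partial_x^2)^{-1}$ on $(0,\pi)$. For $\alpha=2$ it is one of them. Hence its kernel is positive, and it maps any nonzero $F\geq0$ to a function bounded below by a positive multiple of $\sin x$. The first claim follows from $p=(\Lambda^\alpha+k)^{-1}((k-V)p)$.

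The compact symmetric operator $(k-V)^{1/2}(\Lambda^\alpha+k)^{-1}(k-V)^{1/2}$ has a positive kernel, and it has the positive eigenfunction $(k-V)^{1/2}p$ with eigenvalue $1$. By the Perron-Frobenius theorem, $1$ is its largest eigenvalue and is simple. This is equivalent to the second claim.
\end{proof}

It will be convenient to approximate $\Lambda^\alpha$ by bounded operators. Let $A=-\partial_x^2$ act on even functions, that is, on $(0,\pi)$ with Neumann conditions. For $j\geq2$ define a measure $\sigma_j$ on $(0,\infty)$ by
\[
d\sigma_j=\tfrac2\pi\sin(\tfrac{\pi\alpha}2)\,k^{\alpha-1}1_{[1/j,j]}(k)\,dk\quad\text{if }\alpha<2,
\qquad \sigma_j=j^2\delta_j\quad\text{if }\alpha=2,
\]
and put $\mu_j(\lambda)=\int\lambda(\lambda+k^2)^{-1}d\sigma_j(k)$. For $\lambda\geq0$, as $j\to\infty$,
\begin{equation}\label{E:mu}
\mu_j(\lambda)\uparrow\lambda^{\alpha/2},\qquad 2\lambda\mu_j'(\lambda)\to\alpha\lambda^{\alpha/2},\qquad 0\leq\lambda\mu_j'(\lambda)\leq\mu_j(\lambda).
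\end{equation}

Let $R$ be the even $2\pi$-periodic function such that
\[
R=x\psi'+\alpha\psi+d\qquad\text{on }[-\pi,\pi].
\]
It has mean zero. It is Lipschitz since $\psi'(\pi)=0$, and hence it belongs to $H^{\alpha/2}_{per}$.

\begin{lemma}[Dilation identity]\label{L:dilation}
For every $v\in Z$,
\begin{equation}\label{E:dilation}
\cL(v,R)=\lim_{j\to\infty}\int\frac{\pi k^2}{\sinh^2k\pi}\,\ip{\psi+d}{\cosh kx}\,\ip v{\cosh kx}\,d\sigma_j(k).
\end{equation}
\end{lemma}

\begin{proof}
Let $y=(A+k^2)^{-1}\psi$. The Neumann Green function gives
\[
y''(\pi)=k^2y(\pi)+d=\frac{k\,\ip{\psi+d}{\cosh kx}}{\sinh k\pi}.
\]
On $(0,\pi)$ we have $(k^2-\partial_x^2)(xy')=x\psi'-2y''$. The derivative of $xy'$ is $0$ at $x=0$ and $\pi y''(\pi)$ at $x=\pi$. Therefore
\[
(A+k^2)^{-1}(x\psi'-2y'')=xy'-\pi y''(\pi)\frac{\cosh kx}{k\sinh k\pi}.
\]
Since $A(A+k^2)^{-1}=1-k^2(A+k^2)^{-1}$ and $-y''=A(A+k^2)^{-1}\psi$, this becomes
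\[
\frac{A}{A+k^2}(x\psi')=x\Big(\frac A{A+k^2}\psi\Big)'+\frac{2k^2A}{(A+k^2)^2}\psi+\pi k\,y''(\pi)\frac{\cosh kx}{\sinh k\pi}.
\]
Pair with $v$, integrate against $\sigma_j$, and let $j\to\infty$. The first three terms converge by \eqref{E:mu} and dominated convergence in the cosine series. Hence the limit $\Theta$ on the right side of \eqref{E:dilation} exists, and
\[
\cL(v,x\psi')=\ip v{xL\psi'}+\alpha\ip v{\Lambda^\alpha\psi}+\Theta=\alpha\ip v{\psi^2}+\Theta.
\]
Finally, $\cL(v,\psi)=-\ip v{\psi^2}$ and $\cL(v,1)=0$ by \eqref{E:ident}.
\end{proof}

\section{Positivity of the linearization}\label{S:positivity}

Throughout this section $\psi$ is an arbitrary normalized wave.

\begin{proposition}[Positivity]\label{P:positive}
If $1/2\leq\alpha\leq2$, then $\cL(v,v)>0$ for every nonzero $v\in Z$.
\end{proposition}

The preparations for the proof are valid for all $1/3<\alpha\leq2$. For $\phi\in L^2(0,\pi)$ let
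\[
\bar\phi(x)=\frac1x\int_0^x\phi(y)\,dy,\qquad \cU\phi=\bar\phi-\phi=-x\bar\phi'.
\]
The operator $\cU$ annihilates constants and commutes with $x\partial_x$ on smooth functions. If $\phi$ has mean zero and $\xi=\cU\phi$, then $\bar\phi(x)=\int_x^\pi\xi(y)\,dy/y$, and integrating $\phi^2=\xi^2+(x\bar\phi^2)'$ gives $\|\phi\|_{L^2}=\|\xi\|_{L^2}$. Every $\xi\in C_c^\infty(0,\pi)$ arises in this way. Thus $\cU$ is unitary from $\Pi L^2(0,\pi)$ onto $L^2(0,\pi)$. In particular, $\ip f\phi=\ip{\cU f}{\cU\phi}$ whenever $\phi$ has mean zero.

Set
\[
s(x)=\int_0^xy\,p(y)\,dy,\qquad G=\cU\psi=\frac sx.
\]
By Lemma~\ref{L:odd}, $s$ is strictly increasing and comparable to $x^3$ on $(0,\pi]$. Also $G(\pi)=d$.

Let $\phi$ have mean zero and let $\xi=\cU\phi$. Since $V'=2p$, an integration by parts yields $\cU(V\phi)=V\xi-2W\xi$, where
\begin{equation}\label{E:W}
W\xi(x)=\frac1x\int_0^x\bar\phi\,s'\,dy=\int_0^\pi\frac{s(\min(x,y))}{xy}\,\xi(y)\,dy.
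\end{equation}
The operator $W$ is compact and symmetric, and $\ip{W\xi}\xi=\int_0^\pi\bar\phi^2s'\,dx>0$ for $\xi\neq0$. Let $N=\cU\Lambda^\alpha\cU^{-1}+V$, a self-adjoint operator with compact resolvent, and let $\cN$ be its bilinear form. Then
\begin{equation}\label{E:conj}
\cU L\phi=N\xi-2W\xi,\qquad \cL(\phi,\tilde\phi)=\cN(\xi,\tilde\xi)-2\ip{W\xi}{\tilde\xi},
\end{equation}
for even $\phi,\tilde\phi$ of mean zero in the respective domains, with $\tilde\xi=\cU\tilde\phi$.

The basis functions $e_n=\cU\cos nx=(\sin nx)/(nx)-\cos nx$, $n\geq1$, satisfy
\[
-e_n''+2x^{-2}e_n=n^2e_n,\qquad e_n=O(x^2),\qquad (xe_n)'(\pi)=0.
\]
The equation $-e''+2x^{-2}e+k^2e=0$ has the positive solutions
\[
g_k(x)=\cosh kx-\frac{\sinh kx}{kx},\qquad h_k(x)=\cosh k(\pi-x)+\frac{\sinh k(\pi-x)}{kx}.
\]
They satisfy the boundary conditions at $0$ and at $\pi$, respectively, and $g_k'h_k-g_kh_k'=k\sinh k\pi$. Consequently $\cU(A+k^2)^{-1}\cU^{-1}$ has the positive kernel
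\begin{equation}\label{E:Green}
\Gamma_k(x,y)=\frac{g_k(\min(x,y))\,h_k(\max(x,y))}{k\sinh k\pi}.
\end{equation}
The Taylor coefficients of $g_k$ are nonnegative, and $(xh_k)'=-kx\sinh k(\pi-x)$. Hence
\begin{equation}\label{E:gh}
g_k/x^2\text{ is increasing and }xh_k\text{ is decreasing on }(0,\pi).
\end{equation}

\begin{lemma}[Properties of $N$]\label{L:N}\
\begin{itemize}
\item[(N1)] $N$ is positive definite, and $N^{-1}$ preserves nonnegativity.
\item[(N2)] $x^2p\leq3s$ on $(0,\pi)$. Equivalently, $G/x^2$ is nonincreasing.
\end{itemize}
\end{lemma}

\begin{proof}
The bounded operators $N_j=\cU\mu_j(A)\cU^{-1}+V$ have the form
\begin{equation}\label{E:Nj}
N_j=D_j-K_j,\qquad D_j=\int d\sigma_j+V,\qquad K_j=\int k^2\Gamma_k\,d\sigma_j(k).
\end{equation}
Here $D_j$ is a multiplication operator and $K_j$ has a positive kernel. So replacing $\xi$ by $|\xi|$ does not increase $\ip{N_j\xi}\xi$. By monotone convergence, $\cN(|\xi|,|\xi|)\leq\cN(\xi,\xi)$. The lowest eigenvalue of $N$ therefore has an eigenfunction $\chi\geq0$.

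Apply \eqref{E:conj} to $\phi=\psi$, using $\bar\psi=G+\psi$ and $\cU(\psi^2)=\frac2x\int_0^x\psi s'\,dy$. By \eqref{E:ident},
\[
NG=\frac2x\int_0^x(G+\psi)s'\,dy-\frac2x\int_0^x\psi s'\,dy=\frac2x\int_0^xGs'\,dy>0.
\]
Pairing with $\chi$ shows that the lowest eigenvalue is positive. If $F\geq0$, then $\xi=N^{-1}F$ is the unique minimizer of $\frac12\cN(\xi,\xi)-\ip F\xi$, and $|\xi|$ is a minimizer as well. This proves (N1).

Next apply \eqref{E:conj} to $\phi=p'$. Here $\bar\phi=p/x$, $L\phi=-2p^2$ and $W\xi=\overline{p^2}$. It follows that
\[
N\xi=2\overline{p^2}-2\cU(p^2)=2p^2.
\]
By (N1), $\xi=-x(p/x)'\geq0$. Hence $p(y)\geq yp(x)/x$ for $y<x$, which gives $s(x)\geq x^2p(x)/3$. This inequality says that $(s/x^3)'\leq0$.
\end{proof}

Let $\cC$ be the set of $\xi\in L^2(0,\pi)$ for which there is $x_0\in[0,\pi]$ such that $\xi\geq0$ a.e.\ on $(0,x_0)$ and $\xi\leq0$ a.e.\ on $(x_0,\pi)$. It is closed in $L^2$ and invariant under multiplication by positive numbers.

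\begin{lemma}[Oscillation]\label{L:osc}
If $r$ is nonincreasing on $(0,\pi)$ and $rG\in L^2$, then $N^{-1}(rG)\in\cC$.
\end{lemma}

The proof is given in Appendix~\ref{S:appendix}.

\begin{proof}[Proof of Proposition~\ref{P:positive}]
The space $Y=\cU Z$ consists of the functions in the form domain of $N$ that are orthogonal to $G$. By (N1), it is a Hilbert space with inner product $\cN$. For $\xi\in L^2$, define $B\xi\in Y$ by
\[
\cN(B\xi,\eta)=\ip{W\xi}\eta\qquad\text{for all }\eta\in Y.
\]
Equivalently, $B\xi=N^{-1}(W\xi-\gamma G)$, with the constant $\gamma$ chosen so that $\ip{B\xi}G=0$. On $Y$, the operator $B$ is compact, self-adjoint and positive. Let $1/\nu>0$ be its largest eigenvalue. By \eqref{E:conj},
\[
\cL(v,v)\geq(1-2/\nu)\,\cN(\cU v,\cU v)\qquad\text{for }v\in Z.
\]
It therefore suffices to prove that $\nu>2$.

\

We first claim that $B$ maps $\cC\cap G^\perp$ into itself. Write $W\xi=r_\xi G$. By \eqref{E:W},
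\[
r_\xi(x)=\frac1{s(x)}\int_0^x\xi G\,dy+\int_x^\pi\frac{\xi G}s\,dy,
\]
whence
\begin{equation}\label{E:r}
r_\xi'=-\frac{s'}{s^2}\int_0^x\xi G\,dy,\qquad r_\xi(\pi)=\frac{\ip\xi G}{s(\pi)}.
\end{equation}
If $\xi\in\cC\cap G^\perp$, then $\int_0^x\xi G\,dy\geq0$ for all $x$. So $r_\xi$ is nonincreasing and $r_\xi(\pi)=0$. The claim follows by applying Lemma~\ref{L:osc} to $r_\xi-\gamma$.

\

We next find in $\cC$ an eigenfunction for the eigenvalue $1/\nu$. Let $\eta\in Y$ be any eigenfunction for this eigenvalue. For $0<\ell<\pi$ put
\[
\xi_\ell=(1_{(0,\ell)}-t_\ell)G,\qquad t_\ell=\ip GG^{-1}\int_0^\ell G^2\,dx,
\]
so that $\xi_\ell\in\cC\cap G^\perp$. Suppose that $\cN(B\xi_\ell,\eta)=\ip{\xi_\ell}{r_\eta G}$ vanished for all $\ell$. Differentiating in $\ell$ would show that $r_\eta$ is constant. Since $r_\eta(\pi)=0$, we would have $W\eta=0$, which is impossible.

Thus some $B\xi_\ell$ has a nonzero projection $\xi$ onto the eigenspace. This projection is the limit of $\nu^nB^{n+1}\xi_\ell$, so $\xi\in\cC\cap G^\perp$. With $r=r_\xi$ and a new constant $\gamma$,
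\begin{equation}\label{E:eig}
N\xi=(\nu r-\gamma)G,\qquad r'\leq0,\qquad r(\pi)=0.
\end{equation}
Moreover $\gamma>0$. Otherwise $N\xi\geq0$, so $\xi\geq0$ by (N1), contrary to $\ip\xi G=0$.

\

Finally, we compute $\cL(v,R)$ in two ways, where $v=\cU^{-1}\xi\in Z$. Let $x_0\in(0,\pi)$ be a point at which $\xi$ changes sign. By \eqref{E:gh} and (N2), $g_k/G$ is increasing. Since $\cU\cosh kx=-g_k$ and $\ip\xi G=0$,
\[
\ip v{\cosh kx}=-\ip\xi{g_k}=\int_0^\pi\xi G\Big(\frac{g_k(x_0)}{G(x_0)}-\frac{g_k}G\Big)dx\geq0.
\]
As $\psi+d\geq0$, Lemma~\ref{L:dilation} gives
\begin{equation}\label{E:sign}
\cL(v,R)\geq0.
\end{equation}
On the other hand, $\cU R=xG'+\alpha G$. Hence $2G\,\cU R=I'$, where
\begin{equation}\label{E:I}
I(x)=xG(x)^2+(2\alpha-1)\int_0^xG^2\,dy.
\end{equation}
Near $x=0$ we have $r=O(x^{-3})$ and $I=O(x^5)$. By \eqref{E:conj}, \eqref{E:eig} and an integration by parts,
\[
2\cL(v,R)=\int_0^\pi\big((\nu-2)r-\gamma\big)I'\,dx=(\nu-2)\int_0^\pi(-r')I\,dx-\gamma I(\pi).
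\]
Since $\alpha\geq1/2$, we have $I>0$ on $(0,\pi]$. If $\nu\leq2$, the right side is negative, which contradicts \eqref{E:sign}.
\end{proof}

\begin{corollary}[Nondegeneracy]\label{C:nondeg}
Let $1/2\leq\alpha\leq2$. On functions of mean zero, $\Pi L$ has exactly one negative eigenvalue, and its kernel is spanned by $\psi'$. The even solution $z$ of mean zero of $\Pi Lz=-\psi$ satisfies $\ip z\psi>0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:odd}, we need only consider even functions of mean zero. Among these, $Z$ has codimension one. By Proposition~\ref{P:positive}, $\Pi L$ has at most one nonpositive eigenvalue there, counted with multiplicity. By \eqref{E:ident}, $\cL(\psi'',\psi'')=2\int_0^\pi\psi'^2\psi''\,dx=0$, whereas $\Pi L\psi''=2\Pi p^2\neq0$. Hence $\cL$ takes negative values, and the first assertion follows.

We have $\cL(z,z)=-\ip z\psi$ and $\cL(z,v)=0$ for all $v\in Z$. If $\ip z\psi=0$, then $z$ is a nonzero element of $Z$ with $\cL(z,z)=0$. If $\ip z\psi<0$, then $\cL$ is positive on $Z\oplus\mathbb{R}z$, which is the whole space. Both are impossible.
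\end{proof}

The restriction to mean zero matters. As observed in \cite{NLP}, the kernel of $L$ itself may be two dimensional when $\alpha<\log_23-1$, contrary to \cite[Proposition~3.1]{HJ}.

\section{Uniqueness and monotonicity}\label{S:unique}

We shall use the following result \cite[Theorem 2.1 and Corollary 2.2]{NLP}. Let $1/3<\alpha\leq2$ and $c>-1$. Among $u\in H^{\alpha/2}_{per}$ of mean zero with $\ip{u^2}u>0$, the quotient
\begin{equation}\label{E:quot}
\ip{(\Lambda^\alpha+c)u}u^3\big/\ip{u^2}u^2
\end{equation}
attains its minimum at a normalized wave of speed $c$.

\begin{theorem}[Classification]\label{T:unique}
Let $1/2\leq\alpha\leq2$. There is no normalized wave of speed $c\leq-1$, and there is exactly one, $\psi_c$, for each $c>-1$. It depends analytically on $c$, it tends to zero as $c\to-1$, and
\[
\frac{d}{dc}P(\psi_c)=\pi b'(c)>0\qquad\text{for all }c>-1.
\]
Moreover, $\psi_c$ minimizes $H$ among all $u\in H^{\alpha/2}_{per}$ with $P(u)=P(\psi_c)$ and $M(u)=0$.
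\end{theorem}

\begin{proof}
Consider the analytic map $F(c,\psi)=\Lambda^\alpha\psi+c\psi-\Pi\psi^2$, acting from $H^{4+\alpha}_{per}$ to $H^4_{per}$ on even functions of mean zero. Its zeros are smooth. At a normalized wave, $\partial_\psi F=\Pi L$ is invertible by Corollary~\ref{C:nondeg}. By Lemma~\ref{L:odd}, all nearby zeros of $F$ are normalized waves. The implicit function theorem thus places a given wave, of speed $c_0$, on a maximal analytic branch $\psi_c$, $c_-<c<c_+$, of normalized waves. On this branch $\partial_c\psi_c=z$, so that $\pi b'=2\ip z\psi>0$.

Let $S(c)=H(\psi_c)+cP(\psi_c)$. By \eqref{E:psi},
\begin{equation}\label{E:S}
3S=\ip{\psi_c^2}{\psi_c}=\ip{\Lambda^\alpha\psi_c}{\psi_c}+c\pi b,\qquad S'=\pi b>0.
\end{equation}
If $c$, $b$ and $S$ are bounded above and $c$ is bounded below, then $\psi_c$ is bounded in $H^{\alpha/2}_{per}\subset H^{1/4}_{per}$. Equation \eqref{E:psi} and the Sobolev product estimates then bound it successively in $H^{1/2}_{per}$, in $H^{3/4}_{per}$, and in every $H^n_{per}$. A nonzero limit of normalized waves is a normalized wave, and the implicit function theorem continues the branch through it. Hence, if $b$ and $S$ stay bounded above as $c$ approaches a finite endpoint, then $\psi_c\to0$ there.

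For $c\leq c_0$, both $b$ and $S$ are bounded above because they increase with $c$. Applying Proposition~\ref{P:positive} to a nonzero element of $Z\cap\operatorname{span}\{\cos x,\cos2x\}$ gives $2^\alpha+c+C\sqrt b>0$. Thus $c_-$ is finite, and $\psi_c\to0$ in $C^\infty$ as $c\to c_-$. By \eqref{E:psi}, $\psi_c/\|\psi_c\|_{L^2}$ is bounded in $H^\alpha_{per}$. Along a sequence it converges to a nonzero solution of $\Lambda^\alpha v+c_-v=0$ that has mean zero, is even, and is nonincreasing on $[0,\pi]$. This forces $v$ to be a multiple of $\cos x$, and $c_-=-1$. In particular $c_0>-1$.

Since $\ip{\Lambda^\alpha\psi_c}{\psi_c}\geq\pi b$, it follows from \eqref{E:S} that $S'=\pi b\leq3S/(1+c)$. So $S$ and $b$ are bounded on bounded subsets of $[c_0,c_+)$, while $b\geq b(c_0)>0$. Hence $c_+=\infty$.

At $(-1,0)$, the kernel of $\partial_\psi F$ is spanned by $\cos x$, and $\partial_c\partial_\psi F\cos x=\cos x$ is not in the range. By the Crandall-Rabinowitz theorem \cite[Theorem 1.7]{CR}, the nontrivial zeros of $F$ near $(-1,0)$ form a single curve, parametrized by $\varepsilon=\ip\psi{\cos x}$. On any branch, $\varepsilon=\ip p{\sin x}$ is positive, continuous, and tends to zero as $c\to-1$. Any two branches therefore have a point in common. The set of $c$ at which they agree is closed, and it is open by the implicit function theorem, so they coincide. Existence follows from the result quoted above. We also conclude that $\psi_c$ minimizes \eqref{E:quot}, the minimum being $3S(c)$.

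\

Now let $M(u)=0$ and $P(u)=P(\psi_c)=:P_0$. Since $S$ is convex and $S'(c)=P_0$,
\begin{equation}\label{E:convex}
H(\psi_c)=S(c)-cP_0\leq S(\tilde c)-\tilde cP_0\qquad\text{for all }\tilde c>-1.
\end{equation}
Letting $\tilde c\to-1$ gives $H(\psi_c)\leq P_0$. Define $\tilde c\in\mathbb{R}$ by $\ip{(\Lambda^\alpha+\tilde c)u}u=\ip{u^2}u$. If $\tilde c>-1$, then the minimality of $\psi_{\tilde c}$ in \eqref{E:quot} gives
\[
H(u)+\tilde cP_0=\tfrac13\ip{u^2}u\geq S(\tilde c),
\]
and \eqref{E:convex} applies. If $\tilde c\leq-1$, then $H(u)=\frac13\ip{\Lambda^\alpha u}u-\frac23\tilde cP_0\geq P_0$. In either case $H(u)\geq H(\psi_c)$.
\end{proof}

\begin{remark}[The hypotheses of Hur and Johnson]\rm
Let $1/2\leq\alpha\leq2$. Up to translation, the $2\pi$-periodic single-lobe waves are the functions $\psi_{\tilde c}+m$, with $\tilde c>-1$ and $m\in\mathbb{R}$. For $v$ of mean zero,
\begin{equation}\label{E:shift}
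P(v+m)=P(v)+\pi m^2,\qquad H(v+m)=H(v)-2mP(v)-\tfrac{2\pi}3m^3.
\end{equation}
So each of these waves is a global constrained minimizer. Its multipliers in \eqref{E:profile} are $c=\tilde c+2m$ and $a=b(\tilde c)-\tilde cm-m^2$. They are local coordinates exactly when $\tilde c+2b'(\tilde c)\neq0$, and then the chain rule gives
\[
M_aP_c-M_cP_a=-\frac{2\pi^2b'(\tilde c)}{\tilde c+2b'(\tilde c)}\neq0.
\]
Thus the first hypothesis of \cite{HJ} always holds, and the second holds wherever it is meaningful. The theorem below also covers the points where it is not.
\end{remark}

\section{Stability of single-lobe waves}\label{S:stability}

In this section $\|\cdot\|$ denotes the norm of $H^{\alpha/2}_{per}([0,T])$.

\begin{theorem}[Orbital stability]\label{T:stability}
Let $1/2\leq\alpha\leq2$ and $T>0$, and let $u_0$ be any $T$-periodic single-lobe wave of \eqref{E:KdV}. There exist $\varepsilon>0$ and $C>0$ with the following property. If $0<t_*\leq\infty$, if $u\in C([0,t_*);H^{\alpha/2}_{per}([0,T]))$ is a solution of \eqref{E:KdV} which conserves $H$, $P$ and $M$, and if $\|u(\cdot,0)-u_0\|\leq\varepsilon$, then
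\[
\sup_{0\leq t<t_*}\,\inf_{x_0\in\mathbb{R}}\|u(\cdot,t)-u_0(\cdot-x_0)\|\leq C\|u(\cdot,0)-u_0\|.
\]
\end{theorem}

The perturbation may change both the momentum and the mass. We measure it in the energy norm, as in \cite{HS, NLP}, because this is the norm that the conserved quantities control. The theorem applies to every smooth solution throughout its lifespan, and to all times whenever the initial value problem is globally well-posed in the energy space. The latter is known for $1\leq\alpha\leq2$; see \cite{MV}. We make no claim about global existence for $\alpha<1$.

The proof uses a penalized Lyapunov functional, a standard device; see \cite{ANP}, for instance.

\begin{proof}
By scaling and translation, we may take $T=2\pi$ and $u_0=\psi+m$, with $\psi$ a normalized wave of speed $c$. The mean of $u(\cdot,t)$ is constant, and it differs from $m$ by at most $C\|u(\cdot,0)-u_0\|$. By \eqref{E:shift}, $H$ and $P$ are constant along $w(t)=\Pi u(\cdot,t)$. It is therefore enough to estimate
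\[
\rho(w)=\inf_{x_0}\|w-\psi(\cdot-x_0)\|
\]
along $w(t)$.

Let $z$ be as in Corollary~\ref{C:nondeg}. An even $v$ of mean zero can be written as $v=y+z\ip v\psi/\ip z\psi$ with $y\in Z$, and then
\[
\cL(v,v)=\cL(y,y)-\ip v\psi^2/\ip z\psi.
\]
Fix $\kappa>1/\ip z\psi$. By Proposition~\ref{P:positive} and Lemma~\ref{L:odd}, the form $\cL(v,v)+\kappa\ip v\psi^2$ is nonnegative on all functions of mean zero, and it vanishes only on multiples of $\psi'$. It is a compact perturbation of a coercive form. Hence it is coercive on the $H^{\alpha/2}_{per}$-orthogonal complement of $\psi'$.

Define
\[
E(w)=H(w)-H(\psi)+c\big(P(w)-P(\psi)\big)+\frac\kappa4\big(P(w)-P(\psi)\big)^2.
\]
This functional is translation invariant and is constant along $w(t)$. For small $v$ of mean zero,
\[
E(\psi+v)=\cL(v,v)+\kappa\ip v\psi^2+O(\|v\|^3).
\]
Given $w$ of mean zero, translate it so that $\rho(w)=\|w-\psi\|$. Then $v=w-\psi$ is orthogonal to $\psi'$ in $H^{\alpha/2}_{per}$. So there are $\rho_0,C_0>0$ such that
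\[
C_0^{-1}\rho(w)^2\leq E(w)\leq C_0\rho(w)^2\qquad\text{if }\rho(w)\leq\rho_0.
\]
Thus $\rho(w(t))\leq C_0\rho(w(0))$ for as long as $\rho(w(t))\leq\rho_0$. If $\varepsilon$ is small, then by continuity this holds on all of $[0,t_*)$.
\end{proof}

\begin{remark}[Weaker dispersion]\rm
The assumption $\alpha\geq1/2$ entered Sections~\ref{S:positivity} and~\ref{S:stability} only through the positivity of \eqref{E:I}. For $1/3<\alpha<1/2$, the conclusions of Proposition~\ref{P:positive}, Corollary~\ref{C:nondeg} and Theorem~\ref{T:stability} therefore hold for any wave such that $xG(x)^2>(1-2\alpha)\int_0^xG^2\,dy$ on $(0,\pi]$. This condition involves only the profile of the wave.
\end{remark}

\section{Linear instability below the threshold}\label{S:instability}

In the frame moving with a normalized wave, the linearization of \eqref{E:KdV} is $v_t=\partial_xLv$. Recall from Section~\ref{S:unique} that normalized waves exist for all $c>-1$ when $\alpha>1/3$. The next theorem shows that the range of $\alpha$ in Theorem~\ref{T:stability} cannot be enlarged at the linear level.

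\begin{theorem}[Linear instability]\label{T:instability}
Let $1/3<\alpha<1/2$. There exists $c_*$ such that, for every normalized wave of speed $c>c_*$, the operator $\partial_xL$ has a real positive eigenvalue with a smooth $2\pi$-periodic eigenfunction. Moreover, such a wave does not locally minimize $H$ at fixed $P$ and $M$.
\end{theorem}

\begin{proof}
Let $c>0$. Constants below do not depend on $c$ or on the wave. We first claim that
\begin{equation}\label{E:db}
d^2\leq b,\qquad\text{and}\qquad d^2/b\to0\quad\text{uniformly as }c\to\infty.
\end{equation}
Define $m>0$ by $m(c+m)=b$, so that $-\Lambda^\alpha\psi=(c+m-\psi)(\psi+m)$. At the minimum of $\psi$ we have $\Lambda^\alpha\psi(\pi)\leq0$. Hence $d\leq m$, and in particular $d^2\leq b$. Note also that $\int_0^\pi(\psi+d)\,dx=\pi d$, so $\|\psi\|_{L^1(0,\pi)}\leq2\pi d$.

Fix $0<\ell<\pi/2$. Applying Lemma~\ref{L:odd} to a fixed odd function supported in $|x|<\ell$ gives $c-2\psi(\ell)\geq-C_\ell$. For large $c$, it follows that $\psi\leq3c/4$ on $[\ell,\pi]$, and so $-\Lambda^\alpha\psi\geq\frac c4(\psi+d)$ there. Test this inequality against a fixed smooth, even, nonnegative function supported in $\ell<|x|<2\ell$. We obtain $\psi(2\ell)+d\leq C_\ell d/c$. Therefore
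\[
\pi d=\int_0^\pi(\psi+d)\,dx\leq\big(2\ell\pi(b+d^2)\big)^{1/2}+C_\ell d/c.
\]
Thus $d^2\leq C\ell b$ for large $c$. Since $\ell$ is arbitrary, \eqref{E:db} follows.

\

By \eqref{E:I}, $\ip R\psi=\frac12I(\pi)=\frac\pi2d^2+(\alpha-\frac12)\pi b$. Hence
\[
v=R+\beta\psi\in Z,\qquad\text{where}\quad\beta=\frac12-\alpha-\frac{d^2}{2b},
\]
and $\cL(v,v)=\cL(v,R)-\beta\ip v{\psi^2}$.

Since $\int_0^\pi xp\,dx=s(\pi)=\pi d$, we have $\|v\|_{L^1}\leq Cd$. By (N2), $p\leq Cd$ on $[\pi/2,\pi]$. So on that interval $0\leq\psi+d\leq Cd(\pi-x)$ and $|v|\leq Cd$. Splitting the integrals at $\pi/2$, we find for all $k>0$ that
\[
\frac{k\,\ip{\psi+d}{\cosh kx}}{\sinh k\pi}\leq\frac{Cd}{1+k},\qquad
\frac{k\,|\ip v{\cosh kx}|}{\sinh k\pi}\leq Cd.
\]
Since $\int_0^\infty k^{\alpha-1}(1+k)^{-1}dk<\infty$, Lemma~\ref{L:dilation} gives $|\cL(v,R)|\leq Cd^2$.

Next, an integration by parts and the bound $\ip{\psi^2}\psi\geq c\pi b$, which follows from \eqref{E:psi}, show that for large $c$
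\[
\ip v{\psi^2}=\Big(\frac16-\frac{d^2}{2b}\Big)\ip{\psi^2}\psi+\pi d\Big(b-\frac{d^2}3\Big)\geq\frac{c\pi b}{7}.
\]
As $\beta\to\frac12-\alpha>0$, we conclude that $\cL(v,v)<0$ for large $c$. This violates the second order condition for a constrained local minimum.

\

The growing mode is now obtained by a classical variational argument, which goes back to \cite{VK}. For $v\in Z$, the function $\Phi_v(x)=\int_0^xv\,dy$ is odd, periodic and orthogonal to $\psi'$. By Lemma~\ref{L:odd}, $L$ has a positive bounded inverse on such functions. So $Q(v)=\ip{L^{-1}\Phi_v}{\Phi_v}$ is positive definite on $Z$ and continuous in $L^2$. By compactness, for each $\delta>0$,
\[
\|v\|_{L^2}^2\leq\delta\|v\|_{H^{\alpha/2}_{per}}^2+C_\delta Q(v)\qquad\text{on }Z,
\]
where $C_\delta$ may depend on the wave. Hence $\cL(v,v)$ attains its minimum on $\{v\in Z:Q(v)=1\}$. The minimum is negative, and we write it as $-\lambda^2$ with $\lambda>0$.

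A minimizer $v$ is smooth, and the derivative of its Euler-Lagrange equation is
\[
\partial_xLv=\lambda^2L^{-1}\Phi_v+\gamma\psi'=:\lambda w
\]
for some $\gamma\in\mathbb{R}$. Then $w$ is odd and $\partial_xLw=\lambda\partial_x\Phi_v=\lambda v$. Therefore $\partial_xL(v+w)=\lambda(v+w)$, and $v+w\neq0$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{L:osc}}\label{S:appendix}

The argument adapts the classical criterion for stochastic monotonicity of a jump process; see \cite{KK}, for instance.

Since $\cC$ is closed, we may truncate $r$ and assume that it is bounded. By \eqref{E:mu}, $(\mu_j(A)+1)^{-1}\to(\Lambda^\alpha+1)^{-1}$ in operator norm. Since $V$ is bounded, $N_j\to N$ in the norm resolvent sense. By (N1), there is $\delta_0>0$ such that $N_j\geq\delta_0$ for large $j$, and $N_j^{-1}\to N^{-1}$ in norm. It thus suffices to prove that $\xi=N_j^{-1}(rG)$ belongs to $\cC$ for each large $j$.

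Fix such a $j$, and write $N_j=D-K$ as in \eqref{E:Nj}. The operator $K$ is nonnegative, so $D\geq\delta_0$ pointwise. As in Lemma~\ref{L:N}, $N_j^{-1}$ preserves nonnegativity. Let $w=N_j^{-1}G\geq0$. The relations
\[
Dw=G+Kw,\qquad D\xi=rG+K\xi
\]
define $w$ and $\xi$ at every point of $(0,\pi)$. They show that $w>0$, and $|\xi|\leq\|r\|_{L^\infty}w$. The bounded function $f=\xi/w$ satisfies
\begin{equation}\label{E:f}
f(x)+\int_0^\pi J(x,y)\big(f(x)-f(y)\big)dy=r(x),\qquad J(x,y)=\frac{K(x,y)w(y)}{G(x)}.
\end{equation}

We need two properties of $J$. First, by \eqref{E:gh} and (N2), $g_k/G$ is increasing and $h_k/G=xh_k/s$ is decreasing. By \eqref{E:Green}, for each fixed $y$,
\begin{equation}\label{E:J}
J(\cdot,y)\text{ is nondecreasing on }(0,y]\text{ and nonincreasing on }[y,\pi).
\end{equation}
Second, $\sigma_j$ has compact support in $(0,\infty)$, so $K(x,y)\leq C\min(x,y)^2/\max(x,y)$. This is at most $Cx$ and at most $Cx^2/y$. The first bound gives $Kw\leq Cx$, hence $w\leq Cx$. The second then gives $Kw\leq Cx^2$. Since $G$ is comparable to $x^2$,
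\[
C_1:=\sup_x\int_0^\pi J(x,y)\,dy<\infty.
\]

We claim that $f$ is nonincreasing. Suppose instead that
\[
\delta:=\sup_{x_1<x_2}\big(f(x_2)-f(x_1)\big)>0.
\]
Given $0<\varepsilon<\delta$, choose $x_1<x_2$ with $f(x_2)-f(x_1)>\delta-\varepsilon$. By the definition of $\delta$,
\[
f(y)\geq f(x_1)-\varepsilon\quad\text{for }y<x_2,\qquad f(y)\leq f(x_2)+\varepsilon\quad\text{for }y>x_1.
\]
Write $f_i=f(x_i)$ and $J_i=J(x_i,y)$. Subtracting \eqref{E:f} at the two points gives
\[
0\geq r(x_2)-r(x_1)=f_2-f_1+\int_0^\pi\Delta(y)\,dy,
\]
where $\Delta=J_2(f_2-f(y))+J_1(f(y)-f_1)$.

For $x_1<y<x_2$, we have $\Delta\geq-\varepsilon(J_1+J_2)$. For $y<x_1$, \eqref{E:J} gives $J_1\geq J_2$, and so
\[
\Delta=J_2(f_2-f_1)+(J_1-J_2)(f(y)-f_1)\geq-\varepsilon J_1.
\]
For $y>x_2$, \eqref{E:J} gives $J_2\geq J_1$, and so
\[
\Delta=J_1(f_2-f_1)+(J_2-J_1)(f_2-f(y))\geq-\varepsilon J_2.
\]
Altogether, $0\geq\delta-\varepsilon-2C_1\varepsilon$, which is false for small $\varepsilon$. This proves the claim. Since $w>0$, it follows that $\xi=fw\in\cC$. \qed

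\end{document}
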